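\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainagain}{Theorem \ref{th:main}}
\newtheorem*{coragain}{Corollary \ref{cor:known}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fn}{\mathbb{F}_{2^n}}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{No known APN power function in even dimension is equivalent to a permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Kasami APN function on the field with $2^n$ elements, where $n$ is even, is never CCZ-equivalent to a permutation. G\"olo\u{g}lu and Langevin showed this for $n$ divisible by~$4$, and the case $n\equiv 2 \pmod 4$ had remained open. We derive the result from a theorem on arbitrary APN exponents: if $x^d$ is CCZ-equivalent to a permutation, then some component belonging to a non-cube has a vanishing Walsh coefficient. The theorem excludes every plateaued APN power function and every known APN power function in even dimension.
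\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\Fn$ be the finite field with $2^n$ elements. A function from $\Fn$ to itself is \emph{almost perfect nonlinear}, or \emph{APN}, if each of its derivatives in a nonzero direction is two-to-one. Such functions give the S-boxes that withstand differential cryptanalysis best. Since many ciphers need invertible S-boxes, APN permutations are especially sought after.

For odd $n$, APN permutations are easy to find, because every APN power function is one. For even $n$, no APN power function is bijective, and it is not known whether an APN permutation exists in any even dimension $n\ge 8$. This is the \emph{big APN problem}. The only example in even dimension, up to equivalence, was found for $n=6$ by Browning, Dillon, McQuistan and Wolfe~\cite{BDMW}. They started from an APN function that is not bijective and located a permutation in its CCZ-equivalence class. It is natural to ask whether one of the infinite families of APN functions can play the same role, and the power functions are the oldest candidates.

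G\"olo\u{g}lu and Langevin~\cite{GL} gave a negative answer for the Gold functions in all even dimensions, and for the Kasami functions when $4$ divides $n$. G\"olo\u{g}lu and Pavl\r{u}~\cite{GP} tested the families known at the time for $n\le 12$. They also excluded the functions $x^3+a^{-1}\Tr(a^3x^9)$ when $4$ divides $n$, and Budaghyan, Ivkovic and Kaleyski~\cite{BIK} extended this to all quadratic $3$-to-$1$ APN functions, under the same condition on~$n$. Further restrictions for quadratic functions are due to B\'en\'eteau, Goluboff, K\"olsch and Vaghasiya~\cite{BGKV}. Most recently, Bellini~\cite{Bellini} gave an exact test for functions with affine Walsh supports, such as quadratic ones, together with a survey of the problem.

These results do not decide the Kasami functions for general $n\equiv 2\pmod 4$, which is the congruence class containing the one known example. There are two obstacles. The usual necessary condition, that the non-bent components contain two subspaces spanning $\Fn$, is satisfied in these dimensions. Moreover, the Kasami functions are in general not quadratic.

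In this paper, we settle the remaining case by an argument that does not depend on the shape of the exponent. Our main results are the following; they are proved in Section~\ref{sec:main}. The Walsh transform $W_f$ and the other terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}
\label{th:main}
Let $n\ge 4$ be even, and let $f(x)=x^d$ be an APN function on $\Fn$. Suppose that
\begin{equation}
\label{eq:star}\tag{$*$}
W_f(a,b)\ne 0\qquad\text{for all } a\in\Fn \text{ and all non-cubes } b\in\Fn^*.
\end{equation}
Then $f$ is not CCZ-equivalent to a permutation.
\end{theorem}

Condition~\eqref{eq:star} holds for every APN power function known in even dimension, and we obtain:

\begin{corollary}
\label{cor:known}
Let $n\ge4$ be even. No plateaued APN power function on $\Fn$ is CCZ-equivalent to a permutation. In particular, no Kasami function $x^{2^{2k}-2^k+1}$ with $\gcd(k,n)=1$ is. The same holds for the Dobbertin function, and hence for all known APN power functions on $\Fn$.
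\end{corollary}

Our strategy resembles the one that Kaspers and Zhou~\cite{KZ} used to count inequivalent APN functions. They write $\F_{2^{2m}}$ as $\F_{2^m}\times\F_{2^m}$ and restrict an unknown equivalence to a coordinate axis. There it becomes a statement about power functions on $\F_{2^m}$, and comparing coefficients forces the linearized polynomials involved to have at most two terms. In our problem, the target of the equivalence is an arbitrary permutation, so no axes are given. We first show that the equivalence itself produces them: a certain linearized polynomial must be a binomial. The problem then descends to the function $x^d$ on $\F_{2^m}$, where a divisibility argument finishes it.

\section{Preliminaries}
\label{sec:prelim}

This section fixes the notation and collects three lemmas. Subspaces, dimensions and linear maps are taken over $\F_2$ unless we say otherwise. We write $\Tr_n$ for the absolute trace of $\Fn$. For a subspace $S$ of $\Fn$, we denote by $S^\perp$ its orthogonal space with respect to the form $\Tr_n(xy)$, and $L^*$ is the adjoint of a linear map $L$ with respect to this form. On $\Fn\times\Fn$, we use the same notation for the form $\langle(a,b),(x,y)\rangle=\Tr_n(ax+by)$.

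\begin{definition}
A function $f\colon\Fn\to\Fn$ is \emph{APN} if, for all $r\in\Fn^*$ and $v\in\Fn$, at most two elements $x$ satisfy $f(x+r)+f(x)=v$.
\end{definition}

\begin{definition}
The \emph{Walsh transform} of $f\colon\Fn\to\Fn$ is
\[
W_f(a,b)=\sum_{x\in\Fn}(-1)^{\Tr_n(ax+bf(x))}.
\]
We call $f$ \emph{plateaued} if, for each $b\neq0$, there is a number $\lambda_b>0$ such that $W_f(a,b)\in\{0,\pm\lambda_b\}$ for all $a$. The \emph{component} $\Tr_n(bf(x))$ is \emph{bent} if $|W_f(a,b)|=2^{n/2}$ for all $a$.
\end{definition}

Quadratic functions are plateaued, see~\cite{Carlet}. For every $f$ and every $b$, Parseval's relation states that $\sum_a W_f(a,b)^2=2^{2n}$.

\begin{definition}
Two functions $f,g\colon\Fn\to\Fn$ are \emph{CCZ-equivalent}~\cite{CCZ} if some affine permutation of $\Fn\times\Fn$ maps the graph $\{(x,f(x)):x\in\Fn\}$ onto the graph of $g$.
\end{definition}

CCZ-equivalence to a permutation can be read off from the zeros of the Walsh transform. This goes back to~\cite{BDMW} and was developed by Canteaut and Perrin~\cite{CP}, whose notion of thickness we use.

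\begin{definition}
A \emph{Walsh zero space} of $f$ is an $n$-dimensional subspace $U$ of $\Fn\times\Fn$ such that $W_f$ vanishes at every nonzero element of $U$. We put
\[
A(U)=\{a:(a,0)\in U\}\qquad\text{and}\qquad B(U)=\{b:(a,b)\in U\text{ for some }a\}.
\]
The dimension of $B(U)$ is the \emph{thickness} of $U$.
\end{definition}

Note that $\dim A(U)+\dim B(U)=n$. The next two lemmas are known in substance, see~\cite{BDMW,CP}. We prove them in the form in which we need them.

\begin{lemma}
\label{lem:thick}
If $f\colon\Fn\to\Fn$ is CCZ-equivalent to a permutation, then $f$ has a Walsh zero space of thickness at least $n/2$.
\end{lemma}

\begin{proof}
Suppose that $z\mapsto C(z)+z_0$, where $C$ is a linear permutation, maps the graph of $f$ onto the graph of a permutation $g$. Then $W_g(u)=\pm W_f(C^*(u))$ for all $u\in\Fn\times\Fn$. As $g$ is bijective, both $\Fn\times\{0\}$ and $\{0\}\times\Fn$ are Walsh zero spaces of $g$. Their images $U_1$ and $U_2$ under $C^*$ are Walsh zero spaces of $f$ that span $\Fn\times\Fn$. Therefore $B(U_1)+B(U_2)=\Fn$, and one of the two summands has dimension at least $n/2$.
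\end{proof}

\begin{lemma}
\label{lem:coset}
Let $U$ be a Walsh zero space of $f$, and let $r$ be a nonzero element of $A(U)^\perp$. Then some coset of $B(U)^\perp$ contains no value of the map $x\mapsto f(x+r)+f(x)$.
\end{lemma}

\begin{proof}
By the orthogonality of characters,
\[
2^{2n}=\sum_{u\in U}W_f(u)^2=2^n\cdot\bigl|\{(x,y):(x+y,\ f(x)+f(y))\in U^\perp\}\bigr|.
\]
The pairs with $x=y$ already account for the whole count. Hence $(r,f(x+r)+f(x))\notin U^\perp$ for all $x$.

The linear form $(a,b)\mapsto\Tr_n(ar)$ on $U$ vanishes on $A(U)\times\{0\}$, so it depends only on $b$. Thus there is an element $v$ with $\Tr_n(ar)=\Tr_n(bv)$ for all $(a,b)\in U$. This means that $(r,v')\in U^\perp$ for every $v'\in v+B(U)^\perp$, and this coset has the required property.
\end{proof}

Finally, we record the standard facts about APN power functions. For even $n$, we fix an element $\omega\in\Fn$ of multiplicative order $3$.

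\begin{lemma}
\label{lem:power}
Let $n=2m$, and let $f(x)=x^d$ be an APN function on $\Fn$.
\begin{enumerate}[label=(\alph*)]
\item We have $\gcd(d,2^n-1)=3$. So the $d$-th powers are exactly the cubes, and the solutions of $x^d=1$ are $1$, $\omega$ and $\omega^2$.
\item For $t\in\Fn^*$, we have $W_f(ta,t^db)=W_f(a,b)$. In particular, $W_f(\omega a,b)=W_f(a,b)$, and the map $(a,b)\mapsto(ta,t^db)$ sends Walsh zero spaces to Walsh zero spaces.
\item For $b\in\Fn^*$, we have
\[
W_f(0,b)=\begin{cases}(-1)^{m+1}2^{m+1}&\text{if $b$ is a cube,}\\ (-1)^m2^m&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is due to Dobbertin, see~\cite[Proposition~165]{Carlet}. Part (b) follows from the substitution $x\mapsto tx$. By (a), the functions $x^d$ and $x^3$ take each value equally often, so (c) is Carlitz's~\cite{Carlitz} evaluation of $\sum_x(-1)^{\Tr_n(bx^3)}$.
\end{proof}

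\section{Known APN power functions in even dimension}
\label{sec:known}

In this section, we list the functions to which we will apply Theorem~\ref{th:main}, and we verify condition~\eqref{eq:star} for them. Up to multiplying the exponent by a power of $2$, which preserves the CCZ-equivalence class, three families of APN exponents are known for even~$n$. They are shown in Table~\ref{tab:known}.

\begin{table}[h]
\centering
\caption{The known APN power functions $x^d$ on $\Fn$ for even $n$.}
\label{tab:known}
\begin{tabular}{llll}
\hline
&Exponent $d$&Condition&Plateaued\rule[-.5em]{0em}{1.6em}\\\hline
Gold&$2^k+1$&$\gcd(k,n)=1$&yes\rule[-.5em]{0em}{1.6em}\\
Kasami&$2^{2k}-2^k+1$&$\gcd(k,n)=1$&yes\rule[-.5em]{0em}{0em}\\
Dobbertin~\cite{Dobbertin}&$2^{4t}+2^{3t}+2^{2t}+2^t-1$&$n=5t$, $t$ even&no\rule[-.5em]{0em}{0em}\\\hline
\end{tabular}
\end{table}

The Gold functions are quadratic and therefore plateaued. For the Kasami functions, the following result was proved by Dillon and Dobbertin~\cite[Theorem~11]{DD} when $3\nmid n$, and by Yoshiara in general.

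\begin{theorem}[Yoshiara~\cite{Yoshiara}]
\label{th:yoshiara}
If $n$ is even and $\gcd(k,n)=1$, then the function $x^{2^{2k}-2^k+1}$ on $\Fn$ is plateaued.
\end{theorem}

The Walsh transform of the Dobbertin function was recently evaluated by K\"olsch. We state the part of his result that we use. It is needed for this one family only.

\begin{theorem}[{K\"olsch~\cite[Theorem~2.3]{Kolsch}}]
\label{th:kolsch}
Let $Q=2^t$, and let $f$ be the Dobbertin function on $\F_{Q^5}$. Denote by $T$ and $N$ the trace and the norm from $\F_{Q^5}$ to $\F_Q$, and let $c\in\F_{Q^5}\setminus\{0,1\}$.
\begin{enumerate}[label=(\alph*)]
\item If $T(c)\ne0$, there is an element $\kappa\in\F_Q^*$ such that
\[
W_f(1,c)=\pm Q^2\sum_{u\in\F_Q^*}(-1)^{\Tr_t(u+\kappa/u)}.
\]
\item If $T(c)=0$, there are elements $e_2,e_3\in\F_Q$ such that
\[
W_f(1,c)=Q^2\sum_{u\in\F_Q}(-1)^{\Tr_t\left((u^3+e_2u+e_3)/N(c)\right)}.
\]
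\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lem:star}
Let $n$ be even. Condition~\eqref{eq:star} holds
\begin{enumerate}[label=(\alph*)]
\item for every plateaued APN power function on $\Fn$,
\item for the Dobbertin function on $\Fn$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(x)=x^d$ be the function in question, and let $b$ be a non-cube. By Lemma~\ref{lem:power}(c), we have $|W_f(0,b)|=2^{n/2}$.
\begin{enumerate}[label=(\alph*)]
\item Each of the $2^n$ numbers $W_f(a,b)^2$ is $0$ or $2^n$. Their sum is $2^{2n}$, so none of them is $0$.
\item We may assume $a\neq 0$. By Lemma~\ref{lem:power}, we have $W_f(a,b)=W_f(1,c)$ for the non-cube $c=b/a^d$. In particular, $c\notin\{0,1\}$. If $T(c)\ne0$, the sum in Theorem~\ref{th:kolsch}(a) consists of an odd number of signs and is nonzero.

Let $T(c)=0$. Since $t$ is even, $3$ divides $Q-1$, and
\[
N(c)^{(Q-1)/3}=c^{(Q^5-1)/3}\ne1.
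\]
So $1/N(c)$ is a non-cube in $\F_Q$. Up to sign, the sum in Theorem~\ref{th:kolsch}(b) is the Walsh transform of the function $u^3$ on $\F_Q$ at the point $(e_2/N(c),\,1/N(c))$. This function is APN and plateaued, so the sum is nonzero by part (a).\qedhere
\end{enumerate}
\end{proof}

\section{On cubes and the subfield of index two}
\label{sec:subfield}

The proof of the main theorem needs two tools, both of which concern the subfield of index two. From now on, we write
\[
n=2m,\qquad q=2^m,\qquad \overline{x}=x^q.
\]
By a \emph{line}, we mean one of the $q+1$ subspaces $c\,\Fq$ with $c\in\Fn^*$. Two distinct lines meet only in $0$ and span $\Fn$.

The first tool describes the large subspaces that consist of cubes. It is not new. The case of even $m$ is in~\cite[Lemma~16]{GL}, and the case of odd $m$ belongs to the results of Blokhuis~\cite{Blokhuis} and Sziklai~\cite{Sziklai} on sets whose differences are squares or higher powers. For subspaces there is a short proof, which we include. The idea of passing to the inverse set is due to Blokhuis.

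\begin{theorem}
\label{th:cubes}
Let $m\ge2$, and let $B$ be a subspace of $\Fn$ of dimension at least $m$, all of whose elements are cubes. Then $m$ is odd, and $B=c\,\Fq$ for a nonzero cube $c$.
\end{theorem}

\begin{proof}
We distinguish two cases.

\medskip\noindent\textbf{Case 1.} Let $m$ be even. We apply Lemma~\ref{lem:power}(c) to $h(x)=x^3$ and obtain
\[
|B|\cdot\bigl|\{x:x^3\in B^\perp\}\bigr|=\sum_{b\in B}W_h(0,b)=q^2-2q(|B|-1)\le q(2-q)<0,
\]
which is impossible.

\medskip\noindent\textbf{Case 2.} Let $m$ be odd. Then $3\nmid q-1$, so every element of $\Fq$ is a cube. Hence the nonzero elements of a line are either all cubes or all non-cubes, and exactly $2(q+1)/3$ lines are of the second kind. Such a line meets $B$ only in $0$, which shows that $\dim B=m$.

Consider the set
\[
S=\{0\}\cup\{1/b: b\in B\setminus\{0\}\}.
\]
It has $q$ elements. Since $1/b+1/b'=(b+b')/(bb')$, the sum of any two distinct elements of $S$ is a nonzero cube. Define polynomials $\sigma_j(Z)$ by
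\begin{equation}
\label{eq:redei}
\prod_{s\in S}(X+\overline{s}+Zs)=\sum_{j=0}^q\sigma_j(Z)\,X^{q-j}.
\end{equation}
Then $\deg\sigma_j\le j$, and the coefficient of $Z^j$ in $\sigma_j$ is the $j$-th elementary symmetric function $e_j(S)$ of the elements of $S$.

Let $w$ be a non-cube, and put $z=w^{q-1}$. The $\Fq$-linear map $x\mapsto\overline{x}+zx$ has kernel $w\,\Fq$, so its image is a line $v\,\Fq$. As the kernel contains no nonzero cube, the map is injective on $S$, and it therefore maps $S$ bijectively onto $v\,\Fq$. For $Z=z$, the product in~\eqref{eq:redei} thus equals $X^q+v^{q-1}X$. Consequently,
\[
\sigma_j(z)=0\qquad\text{for }1\le j\le q-2.
\]
Distinct lines $w\,\Fq$ give distinct values $z$, so each of these polynomials $\sigma_j$ has at least $2(q+1)/3$ roots. If $j\le q/2-1$, this number exceeds $j$, and $\sigma_j$ is the zero polynomial. We conclude that
\begin{equation}
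\label{eq:ej}
e_j(S)=0\qquad\text{for }1\le j\le q/2-1.
\end{equation}

Since $B$ is a subspace, the polynomial with the elements of $B$ as its roots is linearized~\cite[Theorem~3.52]{LN}. We write it as
\[
\prod_{b\in B}(X+b)=\sum_{i=0}^mc_iX^{2^i},
\]
where $c_m=1$ and $c_0\neq0$ is the product of the nonzero elements of $B$. Division by $c_0X$ gives
\[
\prod_{s\in S}(1+sX)=\sum_{i=0}^m\frac{c_i}{c_0}\,X^{2^i-1}.
\]
Comparing coefficients, we find $c_i=c_0\,e_{2^i-1}(S)$. By~\eqref{eq:ej}, this is zero for $1\le i\le m-1$. So $B$ is the set of roots of the binomial $X^q+c_0X$. The quotient of any two nonzero roots lies in $\Fq$, and hence $B$ is a line.
\end{proof}

The second tool links an APN power function to its restriction to $\Fq$. Part (b), with the counting argument below, was given by K\"olsch~\cite[Lemma~4.1]{Kolsch} for the Dobbertin function. The argument is valid for every APN exponent.

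\begin{lemma}
\label{lem:subfield}
Let $f(x)=x^d$ be an APN function on $\Fn$, and let $g\colon\Fq\to\Fq$ be its restriction to $\Fq$.
\begin{enumerate}[label=(\alph*)]
\item For every $r\in\Fn^*$, each element of the line $r^d\,\Fq$ is a value of $x\mapsto f(x+r)+f(x)$.
\item For all $a\in\Fq$ and $b\in\Fq^*$, we have
\[
W_f(a,b)=2q-W_g(a,b)^2,
\]
where $W_g$ is the Walsh transform over $\Fq$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal P_1$ be the set of two-element subsets of $\Fq$, and let $\mathcal P_2$ be the set of pairs $\{x,\overline{x}\}$ with $x\notin\Fq$. Each of these sets has $q(q-1)/2$ members. Since $f(\overline{x})=\overline{f(x)}$, the rule
\[
\{x,y\}\mapsto\bigl(x+y,\ f(x)+f(y)\bigr)
\]
defines a map from $\mathcal P_1\cup\mathcal P_2$ to $\Fq^*\times\Fq$. Two distinct pairs with the same image $(s,v)$ would give four solutions of $f(x+s)+f(x)=v$. So the map is injective, and by counting, it is bijective.
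\begin{enumerate}[label=(\alph*)]
\item Every $(1,v)$ with $v\in\Fq$ lies in the image, which proves the statement for $r=1$. The general case follows from $f(rx+r)+f(rx)=r^d\bigl(f(x+1)+f(x)\bigr)$.
\item As $b\ne0$, the sum of $(-1)^{\Tr_m(as+bv)}$ over all $(s,v)\in\Fq^*\times\Fq$ is zero. We rewrite it as a sum over $\mathcal P_1\cup\mathcal P_2$. The pairs in $\mathcal P_1$ contribute $\frac12(W_g(a,b)^2-q)$. For a pair in $\mathcal P_2$, the exponent is
\[
\Tr_m\Bigl(a(x+\overline{x})+b\bigl(f(x)+\overline{f(x)}\bigr)\Bigr)=\Tr_n(ax+bf(x)).
\]
Each $x\in\Fq$ contributes $1$ to $W_f(a,b)$, because $\Tr_n$ vanishes on $\Fq$. So the pairs in $\mathcal P_2$ contribute $\frac12(W_f(a,b)-q)$. The two contributions add up to zero, which is the assertion.\qedhere
\end{enumerate}
\end{proof}

\section{On the equivalence of APN power functions to permutations}
\label{sec:main}

We now prove the results announced in the introduction. The main work lies in the following proposition. It holds for every APN exponent and does not assume condition~\eqref{eq:star}.

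\begin{proposition}
\label{prop:thickness}
Let $m\ge2$, let $f(x)=x^d$ be an APN function on $\F_{2^{2m}}$, and let $U$ be a Walsh zero space of $f$. If all elements of $B(U)$ are cubes, then the thickness of $U$ is less than $m$.
\end{proposition}

\begin{proof}
Assume that $\dim B(U)\ge m$. By Theorem~\ref{th:cubes}, $m$ is odd and $B(U)=c\,\Fq$ for a nonzero cube $c$. In particular, $m\ge3$ and $\omega\notin\Fq$. By Lemma~\ref{lem:power}(a), there is an element $t$ with $t^d=1/c$. Replacing $U$ by its image under $(a,b)\mapsto(ta,t^db)$, we may assume that
\[
B(U)=\Fq.
\]
As $\Tr_n$ vanishes on $\Fq$, comparing dimensions gives $\Fq^\perp=\Fq$. The spaces $A(U)$ and $R=A(U)^\perp$ both have dimension $m$. We first determine $R$.

\medskip\noindent\textbf{Claim.} The space $R$ is one of the three lines $\Fq$, $\omega\,\Fq$ and $\omega^2\,\Fq$.

\medskip\noindent Let $r$ be a nonzero element of $R$. By Lemma~\ref{lem:coset}, there is a coset $v+\Fq$ that contains no value of $x\mapsto f(x+r)+f(x)$. By Lemma~\ref{lem:subfield}(a), this coset is disjoint from the line $r^d\,\Fq$. But a line other than $\Fq$ meets every coset of $\Fq$. Hence $r^d\in\Fq$.

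Since $\gcd(d,2^n-1)=3$ and $3\nmid q-1$, the function $f$ permutes $\Fq$. So $r^d=s^d$ for some $s\in\Fq^*$, and therefore $r\in\{s,\omega s,\omega^2s\}$. We have shown that
\[
R=R_0\cup R_1\cup R_2,\qquad\text{where }R_i=R\cap\omega^i\,\Fq.
\]
The space $R$ has $q-1\ge7$ nonzero elements, so some $R_i$ has at least four elements. Suppose there is an element $y\in R\setminus R_i$. The coset $y+R_i$ lies in $R$ and is disjoint from $R_i$. It meets each of the other two spaces $R_j$ in at most one element, because $R_i\cap R_j=\{0\}$. This gives $|R_i|\le2$, a contradiction. So $R=R_i$, and $R=\omega^i\,\Fq$ by comparing dimensions. The Claim is proved.

\medskip
It follows that $A(U)=R^\perp=\omega^{-i}\,\Fq$. The map $(a,b)\mapsto(\omega^ia,b)$ preserves Walsh zero spaces and does not change $B(U)$. We may therefore assume that
\[
A(U)=B(U)=\Fq.
\]
We now use the bivariate representation $\Fn=\Fq\oplus\omega\,\Fq$. For $b\in\Fq$, the elements $a$ with $(a,b)\in U$ form a coset of $\Fq$, and this coset has exactly one element in $\omega\,\Fq$. Thus
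\[
U=\{(s+\omega L(b),\ b): s,b\in\Fq\}
\]
for a linear map $L\colon\Fq\to\Fq$. We set $s=0$ and apply Lemma~\ref{lem:power}(b) to obtain
\[
W_f(L(b),b)=W_f(\omega L(b),b)=0\qquad\text{for all }b\in\Fq^*.
\]
Both arguments on the left-hand side lie in $\Fq$. By Lemma~\ref{lem:subfield}(b), the restriction $g$ of $f$ to $\Fq$ therefore satisfies $W_g(L(b),b)^2=2q$, that is,
\begin{equation}
\label{eq:allnonzero}
W_g(L(b),b)=\pm2^{(m+1)/2}\qquad\text{for all }b\in\Fq^*.
\end{equation}

Let $L^*$ be the adjoint of $L$ with respect to $\Tr_m(xy)$. Then
\begin{equation}
\label{eq:sum}
\sum_{b\in\Fq}W_g(L(b),b)=\sum_{x\in\Fq}\sum_{b\in\Fq}(-1)^{\Tr_m(b(L^*(x)+g(x)))}=q\cdot\bigl|\{x\in\Fq:g(x)=L^*(x)\}\bigr|.
\end{equation}
The term with $b=0$ on the left-hand side of~\eqref{eq:sum} equals $q$. So the sum of the remaining $q-1$ terms is divisible by $q=2^m$. By~\eqref{eq:allnonzero}, however, this sum is an odd multiple of $2^{(m+1)/2}$. Hence $m\le(m+1)/2$, which contradicts $m\ge3$.
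\end{proof}

We restate the main theorem and deduce it from the proposition.

\begin{mainagain}
Let $n\ge 4$ be even, and let $f(x)=x^d$ be an APN function on $\Fn$. Suppose that $W_f(a,b)\ne0$ for all $a\in\Fn$ and all non-cubes $b\in\Fn^*$. Then $f$ is not CCZ-equivalent to a permutation.
\end{mainagain}

\begin{proof}
Let $U$ be a Walsh zero space of $f$. For every nonzero $b\in B(U)$, there is an element $a$ with $W_f(a,b)=0$, so $b$ is a cube. By Proposition~\ref{prop:thickness}, the thickness of $U$ is less than $n/2$. Since $U$ was arbitrary, the result follows from Lemma~\ref{lem:thick}.
\end{proof}

\begin{coragain}
Let $n\ge4$ be even. No plateaued APN power function on $\Fn$ is CCZ-equivalent to a permutation. In particular, no Kasami function $x^{2^{2k}-2^k+1}$ with $\gcd(k,n)=1$ is. The same holds for the Dobbertin function, and hence for all known APN power functions on $\Fn$.
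\end{coragain}

\begin{proof}
By Lemma~\ref{lem:star}, Theorem~\ref{th:main} applies to the plateaued APN power functions and to the Dobbertin function. The Gold functions are plateaued because they are quadratic, and the Kasami functions are plateaued by Theorem~\ref{th:yoshiara}. This covers all of Table~\ref{tab:known}.
\end{proof}

Proposition~\ref{prop:thickness} also restricts the permutation polynomials that can be built from $x^d$ and linearized polynomials.

\begin{theorem}
\label{th:rank}
Let $n\ge4$ be even, and let $f(x)=x^d$ be an APN function on $\Fn$ that satisfies~\eqref{eq:star}. If $L_1$ and $L_2$ are linear maps on $\Fn$ such that $L_1(x)+L_2(x^d)$ is a permutation, then the rank of $L_2$ is less than $n/2$.
\end{theorem}

\begin{proof}
For every $u\ne0$, we have
\[
W_f(L_1^*(u),L_2^*(u))=\sum_{x\in\Fn}(-1)^{\Tr_n(u(L_1(x)+L_2(x^d)))}=0.
\]
As $W_f(0,0)\neq0$, the map $u\mapsto(L_1^*(u),L_2^*(u))$ is injective, and its image $U$ is a Walsh zero space. The thickness of $U$ is the rank of $L_2^*$, which equals the rank of $L_2$. By~\eqref{eq:star}, all elements of $B(U)$ are cubes, so Proposition~\ref{prop:thickness} applies.
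\end{proof}

One cannot conclude that $L_2=0$ in general, since $x+\Tr_n(x^3)$ is an involution for every even $n$.

\section{Conclusion and open questions}

We have shown that the Kasami functions are not CCZ-equivalent to permutations in any even dimension, and that none of the known APN power functions can solve the big APN problem. That problem itself stays open. Our proof suggests three further questions:
\begin{itemize}
\item Does every APN power function in even dimension satisfy condition~\eqref{eq:star}? We have verified it for the plateaued ones and for the Dobbertin function, but we have no argument that uses the APN property alone. A positive answer would extend Corollary~\ref{cor:known} to APN exponents that have not yet been discovered.
\item For a non-quadratic Kasami function in even dimension, can the bound in Theorem~\ref{th:rank} be lowered to $L_2=0$? This would prove, for these functions, the conjecture of Budaghyan, Calderini and Villa~\cite{BCV} on the CCZ-equivalence classes of power functions. Our argument needs thickness at least $n/2$ in order to apply Theorem~\ref{th:cubes}.
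\item Does the method extend to the quadratic $3$-to-$1$ APN functions for $n\equiv2\pmod4$? A first test case is Bellini's conjecture~\cite{Bellini} that $x^3+a^{-1}\Tr_n(a^3x^9)$ is not CCZ-equivalent to a permutation in any even dimension. This would require a replacement for Theorem~\ref{th:cubes} in which the cubes are exchanged for the non-bent components of these functions.
\end{itemize}

\end{document}
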